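\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ox}{\bar{x}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\argmin}{argmin}
\setlist[enumerate]{label={\rm(\alph*)},noitemsep,topsep=2pt}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Linear Convergence of the Level and Proximal Bundle Methods\\ and Its Limits}
\end{center}
\begin{center}
Claude\\
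Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract.}
The level method has long been observed to reach accuracy $\ve$ after about $n\log(1/\ve)$ oracle calls, while its proven bound is of order $\ve^{-2}$. We determine how much of this observation is true. For every convex function on a compact convex set, a random linear perturbation makes the expected number of calls $O(\log(1/\ve))$ in fixed dimension. The same holds for the proximal bundle method, null steps included. No perturbation is needed for a reliably ${\cal C}^2$-decomposable problem with quadratic growth whose subgradient mapping is strictly proto-differentiable at the solution. Both results use an analogue for approximate subdifferentials of the relative interior condition by which Hang and Sarabi characterized strict proto-differentiability. In the worst case, the observation fails in two ways. The level method needs at least of order $\log^2(1/\ve)$ calls for a semialgebraic function of three variables. It needs more than $2^{n-2}$ calls for a polyhedral function of $n$ variables at a relative accuracy $\ve$ with $\log(1/\ve)=O(n^2)$.\par}

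\section{Introduction}

Bundle methods minimize a convex function $f$ over a compact convex set $Q\subset\R^n$ using an oracle that returns the value of $f$ and one subgradient at any given point. They perform far better than their theory predicts. Let $L$ bound the subgradients of $f$ on $Q$ and let $D$ be the diameter of $Q$. For the {\em level method} of Lemar\'echal, Nemirovskii, and Nesterov \cite{lnn}, the number $N(\ve)$ of calls needed for accuracy $\ve$ is proven to be $O((LD/\ve)^2)$. Experiments, however, have suggested from the beginning the law
\begin{equation}\label{law}
N(\ve)\le {\rm const}\cdot n\log(LD/\ve);
\end{equation}
see \cite{lnn,nem}. This raises two questions. Does the method converge linearly when every oracle call is counted? Is its complexity at least polynomial in $n$ and $\log(LD/\ve)$? To our knowledge, both have remained open. The first question also arises for the {\em proximal bundle method}, where the difficulty is to count the null steps; see the introductions of \cite{dj,lw}.

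The general bounds for the proximal bundle method, due to Kiwiel \cite{kiw}, Du and Ruszczy\'nski \cite{dr}, and D\'iaz and Grimmer \cite{dg}, are polynomial in $1/\ve$. For Lipschitz functions with quadratic growth, the best of them is $O(1/\ve)$. Linear rates are available for the serious steps alone \cite{asss}, and for smooth or sharp problems under the assumptions in \cite{dg}. The closest results to ours are those of Zhang and Sra \cite{zs} on methods of level type and of Lin and Zhang \cite{lz} on proximal bundle methods. They prove linear convergence for functions made of {\em finitely many} smooth pieces, a class that leaves out such basic objectives as sums of Euclidean norms and the largest eigenvalue. Davis and Jiang \cite{dj} cover objectives of the latter kind with $O(\log^3(1/\ve))$ calls, using a new algorithm designed for the purpose.

Our approach is related to second-order variational analysis. Hang and Sarabi \cite{hs} proved that, for reliably ${\cal C}^2$-decomposable functions, a subgradient lies in the relative interior of the subdifferential exactly when the subgradient mapping is {\em strictly proto-differentiable}. The latter property says that second-order behavior is stable when the base point moves. One step in the proof of \cite[Theorem~5.7]{hs} is that if two base points share a relative interior subgradient, then their difference is constant as a linear functional on the subdifferential. We prove a similar, quantitative statement for $s$-subdifferentials with $s>0$, which needs no assumption besides convexity. It limits the number of points that can share a well-centered approximate subgradient while producing different cutting planes.

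This allows us to answer both questions for the level method in its original form. Linear convergence holds on average for {\em every} convex function: if $v$ is uniformly distributed in a ball of radius $\sigma\le L$, then minimizing $f-\la v,\cdot\ra$ takes
\[
\mathbb{E}\,N(\ve)\le \big(Cn^2L/\sigma\big)^n\log(2LD/\ve)
\]
calls, where $C$ depends only on the level parameter. Linear convergence also holds without perturbation at minimizers satisfying the relative interior condition and two mild second-order assumptions. Both statements extend to the proximal bundle method. In the worst case, on the other hand, both questions have negative answers for the level method, so \eqref{law} is false. Our positive results keep all cutting planes and have constants at least exponential in $n$. They therefore do not replace the bounds in \cite{lz,zs} for functions with few pieces.

Section~\ref{sec2} develops the relative interior condition for approximate subdifferentials and relates it to strict proto-differentiability. Sections~\ref{sec3} and~\ref{sec4} apply it to the level method and the proximal bundle method, respectively. The two counterexamples to \eqref{law} are constructed in Section~\ref{sec5}.

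\section{Relative Interior Condition for Approximate Subdifferentials}\label{sec2}

We write $\|\cdot\|$ for the Euclidean norm, $\B$ for the closed unit ball, $\ri$ for the relative interior, $\vol$ for the Lebesgue measure, and $\delta_Q$ for the indicator function of $Q$. Throughout, $Q\subset\R^n$ is nonempty, compact, and convex, with diameter at most $D>0$. The function $f:\R^n\to\R$ is convex, its subgradients at points of $Q$ have norm at most $L>0$, and $f_*:=\min_Qf$.

The constructions of this section will be applied to $f$ and also to a regularization of $f$. So fix a convex function $\psi:\R^n\to\R$ whose subgradients at points of $Q$ have norm at most $\Lambda>0$. For $x\in Q$, $w\in\R^n$, and $s>0$, put
\[
\Gamma(x,w):=\psi(x)-\la w,x\ra-\min_{z\in Q}\big\{\psi(z)-\la w,z\ra\big\},\qquad
A_s(x):=\big\{w\in\Lambda\B\,\big|\,\Gamma(x,w)\le s\big\}.
\]
Thus $A_s(x)$ is the $s$-subdifferential of $\psi+\delta_Q$ at $x$, truncated to $\Lambda\B$. The function $\Gamma(x,\cdot)$ is finite, convex, and nonnegative, and it vanishes on $\partial\psi(x)$. Hence $A_s(x)$ is a compact convex set with nonempty interior that contains $\partial\psi(x)$, and
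\begin{equation}\label{dil}
A_{\kappa s}(x)\subset g+\kappa\big(A_s(x)-g\big)\quad\mbox{for all }\kappa\ge1\mbox{ and }g\in\partial\psi(x).
\end{equation}
The width of $A_s(x)$ defines a norm on $\R^n$,
\[
\|z\|_{x,s}:=\frac1s\max\big\{\la w-w',z\ra\,\big|\,w,w'\in A_s(x)\big\}\le\frac{2\Lambda}{s}\|z\|.
\]
For two base points $x,x'\in Q$, the function
\begin{equation}\label{aff}
a(w):=\Gamma(x',w)-\Gamma(x,w)=\psi(x')-\psi(x)-\la w,x'-x\ra
\end{equation}
is affine, and its oscillation on $A_s(x)$ equals $s\|x'-x\|_{x,s}$. We first describe the effect of a small move of the base point.

\begin{Lemma}\label{move}
Assume that $x,x'\in Q$ and $\|x'-x\|_{x,s}\le\eta\le1/2$. Then:
\begin{enumerate}
\item $A_{s/2}(x')\subset A_s(x)$, and in particular $\partial\psi(x')\subset A_s(x)$;
\item $|\Gamma(x',w)-\Gamma(x,w)|\le\eta s$ for all $w\in A_s(x)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Take $a$ from \eqref{aff} and $g\in\partial\psi(x)$, so that $a(g)=\Gamma(x',g)\ge0$. Let $w\in\Lambda\B$ satisfy $\Gamma(x,w)=\kappa s$ with $\kappa>1$. By \eqref{dil}, $a(w)\ge a(g)-\kappa\eta s\ge-\kappa\eta s$. Hence $\Gamma(x',w)\ge(1-\eta)\kappa s>s/2$, which proves (a). Any $g'\in\partial\psi(x')$ now belongs to $A_s(x)$ and satisfies $a(g')=-\Gamma(x,g')\le0$. So $a$ vanishes somewhere on $A_s(x)$, and the bound on its oscillation gives (b).
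\end{proof}

\begin{Definition}
Let $\theta,\eta\in(0,1]$ and $s>0$.
\begin{enumerate}
\item A point $v$ of a convex set $A$ is {\em $\theta$-central} in $A$ if $v-\theta(w-v)\in A$ for all $w\in A$.
\item A sequence $x_1,x_2,\ldots$ in $Q$ is {\em $(\eta,s)$-separated} if $\|x_j-x_i\|_{x_i,s}>\eta$ whenever $i<j$.
\end{enumerate}
\end{Definition}

A point of a compact convex set lies in its relative interior exactly when it is $\theta$-central for some $\theta$. The terms of an $(\eta,s)$-separated sequence are more than $\eta s/(2\Lambda)$ apart, so such a sequence is finite. The resulting bound on its length deteriorates as $s\searrow0$. A common central subgradient removes this dependence on $s$.

\begin{Proposition}[points sharing a central subgradient]\label{pack}
Assume that $x_1,\ldots,x_N$ is $(\eta,s)$-separated and that some vector $v$ is $\theta$-central in every $A_s(x_i)$. Then $N\le\big(33/(\eta\theta^2)\big)^n$.
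\end{Proposition}
\begin{proof}
Let $x,x'$ be any two of the points and take $a$ from \eqref{aff}. We have $a\ge-s$ on $A_s(x)$ and $a(v)\le\Gamma(x',v)\le s$. For $w\in A_s(x)$, centrality gives
\[
-s\le a\big(v-\theta(w-v)\big)=(1+\theta)a(v)-\theta a(w),
\]
so $a(w)\le s+2s/\theta$. Therefore the oscillation of $a$ on $A_s(x)$ is at most $4s/\theta$, and $\Gamma(x',\cdot)\le4s/\theta$ on $A_s(x)$. The second fact says that $A_s(x)\subset A_{4s/\theta}(x')$. Using \eqref{dil} at $x'$, we obtain
\[
\|x'-x\|_{x,s}\le4/\theta\quad\mbox{and}\quad\|\cdot\|_{x,s}\le(4/\theta)\|\cdot\|_{x',s}.
\]
In the single norm $\|\cdot\|_{x_1,s}$, all the points thus lie within $4/\theta$ of $x_1$ and are more than $\eta\theta/4$ apart. The balls of radius $\eta\theta/8$ around them are disjoint, and comparing volumes gives $N\le(1+32/(\eta\theta^2))^n$.
\end{proof}

For $s=0$, the first half of this proof says that $\la\cdot,x'-x\ra$ is constant on the subdifferential. This is the step used in \cite[Theorem~5.7]{hs} for sublinear functions. The advantage of $s>0$ is that central points fill a fixed proportion of $A_s(x)$, whatever $\psi$ is. We use this next.

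\begin{Theorem}[covering at a given scale]\label{cover}
For any $s>0$ and $\eta\in(0,1/2]$, there is a finite set $Z=Z(\eta,s)\subset Q$ such that:
\begin{enumerate}
\item every $x\in Q$ satisfies $\|x-z\|_{z,s}\le\eta$ for some $z\in Z$;
\item $\sum_{z\in Z}\vol A_s(z)\le(600n^2/\eta)^n\vol(\Lambda\B)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Extend an $(\eta,s)$-separated sequence for as long as possible and let $Z$ be the set of its terms. Then $Z$ is finite and (a) holds.

Let $A:=A_s(z)$ and let $c$ be its centroid. By Minkowski's theorem on the centroid of a convex body (see \cite{sch}), $c-(w-c)/n\in A$ for all $w\in A$. Put $\theta:=1/(2n+1)$. If $v=(w_0+c)/2$ with $w_0\in A$, then
\[
v-\theta(w-v)=\frac{1+\theta}{2}\,w_0+\frac{1-\theta}{2}\Big(c-\frac{w-c}{n}\Big)\in A\quad\mbox{for all }w\in A.
\]
So all points of $A'(z):=(A+c)/2$ are $\theta$-central in $A$. A subsequence of a separated sequence is separated. Proposition~\ref{pack} therefore shows that no point belongs to more than $(297n^2/\eta)^n$ of the sets $A'(z)$, $z\in Z$. These sets lie in $\Lambda\B$ and have volumes $2^{-n}\vol A_s(z)$, which yields (b).
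\end{proof}

Theorem~\ref{cover} belongs to the family of economic cap coverings of Ewald, Larman, and Rogers \cite{elr} and B\'ar\'any and Larman \cite{bl}. The sets $A_s(z)$ are projections of caps of the epigraph of a conjugate function, and shrinking caps about their centroids is a device from that theory; see \cite{aadm} for its interplay with polarity. For exact subdifferentials, the relative interior condition is known to hold after almost every linear perturbation \cite{dl}. What we need here is an estimate that is uniform in $s$.

We now ask when a prescribed vector is central at all small scales. Put $\varphi:=f+\delta_Q$, let $\ox$ minimize $\varphi$, and let $K$ be the critical cone of $\varphi$ at $\ox$ for $0$, that is, the normal cone to $\partial\varphi(\ox)$ at $0$. Consider the following assumptions.
\begin{itemize}[noitemsep,topsep=2pt,leftmargin=3em]
\item[(A1)] There is $c>0$ such that $f(x)-f_*\ge c\|x-\ox\|^2$ for all $x\in Q$.
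\item[(A2)] For every $u\in K$ there are points $z(\tau)\in Q$ with $z(\tau)=\ox+\tau u+o(\tau)$ and $f(z(\tau))-f_*=O(\tau^2)$ as $\tau\searrow0$.
\end{itemize}
By convexity, (A1) follows from quadratic growth near $\ox$. As in \cite{hs}, $\varphi$ is {\em reliably ${\cal C}^2$-decomposable} at $\ox$ if $\varphi=\varphi(\ox)+\vartheta\circ\Xi$ near $\ox$, where $\vartheta$ is proper, lower semicontinuous, and sublinear, $\Xi$ is ${\cal C}^2$ with $\Xi(\ox)=0$, and $\ker\nabla\Xi(\ox)^*$ meets the subspace parallel to $\partial\vartheta(0)$ only at $0$. The mapping $\partial\varphi$ is {\em strictly proto-differentiable} at $\ox$ for $0$ if the Clarke tangent cone and the paratingent cone to its graph at $(\ox,0)$ are equal.

\begin{Theorem}[characterization of uniform centrality]\label{char}
Take $\psi=f$ and $\Lambda=L$, and assume {\rm(A1)} and {\rm(A2)}. Then the following are equivalent:
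\begin{enumerate}
\item $0\in\ri\partial\varphi(\ox)$;
\item there are $\theta\in(0,1]$ and $s_0>0$ such that $0$ is $\theta$-central in $A_s(x)$ whenever $s\in(0,s_0]$, $x\in Q$, and $f(x)-f_*\le s/2$.
\end{enumerate}
If $\varphi$ is reliably ${\cal C}^2$-decomposable at $\ox$, then {\rm(A2)} can be omitted, and these properties are also equivalent to:
\begin{enumerate}[start=3]
\item $\partial\varphi$ is strictly proto-differentiable at $\ox$ for $0$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Suppose (b) holds. The sets $A_s(\ox)$ decrease to $\partial\varphi(\ox)\cap L\B$ as $s\searrow0$, so $0$ is $\theta$-central in the latter set. Hence every $w\in\partial\varphi(\ox)$ has a negative multiple in $\partial\varphi(\ox)$, which gives (a). This implication does not use (A2).

Suppose (a) holds, and normalize $\ox=0$ and $f_*=0$. Let $V$ be the span of $\partial\varphi(0)$ and let $U:=V^\perp$. Subscripts will denote components in these subspaces. By (a), $\partial\varphi(0)$ contains a neighborhood of $0$ in $V$, and so $K=U$. This neighborhood and (A1) provide $C>0$ with
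\begin{equation}\label{grow}
\|z_V\|\le Cf(z)\quad\mbox{and}\quad\|z_U\|\le C\sqrt{f(z)}\quad\mbox{for all }z\in Q.
\end{equation}
Put $E_s:=\{w\,|\,\|w_V\|\le1,\ \|w_U\|\le\sqrt s\}$. We will find $M\ge\gamma>0$ such that
\begin{equation}\label{sand}
\gamma E_s\subset A_s(x)\subset ME_s
\end{equation}
for all small $s\le1$ and all $x\in Q$ with $f(x)\le s/2$. Since $E_s=-E_s$, this gives (b) with $\theta=\gamma/M$.

Let $\gamma:=\min\{1/(12C),L/2\}$ and $w\in\gamma E_s$. Then $\|w\|\le L$, and \eqref{grow} gives
\[
|\la w,z\ra|\le\gamma C\big(f(z)+\sqrt{sf(z)}\big)\le\big(f(z)+s\big)/8\quad\mbox{for all }z\in Q.
\]
Consequently,
\[
\Gamma(x,w)=f(x)-\la w,x\ra+\max_{z\in Q}\big\{\la w,z\ra-f(z)\big\}\le\frac s2+\frac{3s}{16}+\frac s8<s,
\]
which is the first inclusion in \eqref{sand}.

Now let $w\in A_s(x)$. Since $\|w_V\|\le L$, it remains to bound $w_U$, and we may assume $w_U\ne0$. For $z\in Q$ we have $\la w,z-x\ra\le f(z)+s$, and hence, by \eqref{grow},
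\begin{equation}\label{up}
\la w_U,z_U-x_U\ra\le(1+LC)\big(f(z)+s\big).
\end{equation}
Fix an orthonormal basis of $U$. Among its vectors and their negatives, choose $u$ with $\la w_U,u\ra\ge\|w_U\|/\sqrt n$. Take $z=z(\tau)$ from (A2) with $\tau:=4C\sqrt{ns}$. Only finitely many $u$ occur. So there is $C'$, independent of $s$, $x$, and $w$, such that $\|z-\tau u\|\le\tau/(2\sqrt n)$ and $f(z)\le C's$ for all small $s$. The left side of \eqref{up} is then at least $2C\sqrt s\,\|w_U\|-C\sqrt s\,\|w_U\|$. Thus $\|w_U\|\le C^{-1}(1+LC)(1+C')\sqrt s$, and \eqref{sand} follows.

Finally, let $\varphi$ be reliably ${\cal C}^2$-decomposable at $\ox$. By \cite[Theorem~5.8 and Remark~5.9]{hs}, (a) and (c) are equivalent, and they imply that $\varphi$ is (strictly) twice epi-differentiable at $\ox$ for $0$. The domain of its second subderivative is $K$, as shown at the start of the proof of \cite[Theorem~5.8]{hs}. Recovery points for the epi-convergence of the second-order difference quotients then satisfy (A2). So (a) implies (A2) in this case, and therefore also (b).
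\end{proof}

\begin{Example}\label{exa}
If $\ox$ is interior to $Q$, the last part of Theorem~\ref{char} applies to the convex functions in \cite[Example~5.1]{hs}, among them the sums of the largest eigenvalues of a symmetric matrix. More generally, suppose that $\varphi$ is ${\cal C}^2$-partly smooth at $\ox$ in the sense of \cite{lew} and $0\in\ri\partial\varphi(\ox)$. Then $K$ is the tangent space to a ${\cal C}^2$ manifold on which $\varphi$ is ${\cal C}^2$, and ${\cal C}^2$ curves in this manifold give (A2). When $f$ and $Q$ are semialgebraic, the function $\varphi-\la v,\cdot\ra$ has these properties and quadratic growth at its minimizer for almost every $v$; see \cite{dil}.
\end{Example}

\section{Linear Convergence of the Level Method}\label{sec3}

In this section we count the oracle calls of the level method. Given query points $x_1,x_2,\ldots\in Q$ and subgradients $g_i\in\partial f(x_i)$, define the cutting-plane models and their errors by
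\[
f_k:=\max_{i\le k}\big\{f(x_i)+\la g_i,\cdot-x_i\ra\big\},\qquad e_{k+1}:=f(x_{k+1})-f_k(x_{k+1}).
\]
Then
\begin{equation}\label{err}
0\le e_j\le f(x_j)-f(x_i)-\la g_i,x_j-x_i\ra\le2LD\quad\mbox{for }i<j.
\end{equation}
The errors do not change if $f$ is replaced by $f^v:=f-\la v,\cdot\ra$ and $g_i$ by $g_i-v$.

The level method \cite{lnn} has a parameter $\lambda\in(0,1)$ and starts from any $x_1\in Q$. After the $k$th call, it computes
\[
l_k:=\min_Qf_k,\qquad u_k:=\min_{i\le k}f(x_i),\qquad\Delta_k:=u_k-l_k.
\]
It then takes $x_{k+1}$ to be the Euclidean projection of $x_k$ onto
\begin{equation}\label{lev}
\big\{x\in Q\,\big|\,f_k(x)\le l_k+\lambda\Delta_k\big\}.
\end{equation}
The gap $\Delta_k$ is nonincreasing and bounds $u_k-f_*$ from above. We let $N(\ve)$ be the first $k$ with $\Delta_k\le\ve$.

Our first result holds for any sequence of queries. It counts those whose suboptimality is at most a fixed multiple of the model error. Here $\psi=f$ and $\Lambda=L$, so that $\Gamma(x,v)=f^v(x)-\min_Qf^v$.

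\begin{Proposition}\label{count}
Let $v\in\R^n$, $\kappa\ge1$, and $e>0$. Put $s:=4\kappa e$, $\eta:=1/(8\kappa)$, and
\[
I:=\big\{k\ge2\,\big|\,e<e_k\le2e,\ \ \Gamma(x_k,v)\le\kappa e_k\big\}.
\]
\begin{enumerate}
\item The cardinality $|I|$ is at most the number of $z\in Z(\eta,s)$ with $v\in A_s(z)$.
\item If $v=0$, property {\rm(b)} of Theorem~{\rm\ref{char}} holds, and $s\le s_0$, then $|I|\le(264\kappa/\theta^2)^n$.
\end{enumerate}
\end{Proposition}
\begin{proof}
For $k\in I$ we have $\Gamma(x_k,v)\le s/2$. Choose $z_k\in Z(\eta,s)$ with $\|x_k-z_k\|_{z_k,s}\le\eta$. In (a), and in all its uses below, $v$ is taken in $L\B$. Then $v\in A_{s/2}(x_k)\subset A_s(z_k)$ by Lemma~\ref{move}(a). Suppose that $z_i=z_j=z$ for some $i<j$ in $I$. Then $g_i\in A_s(z)$, and \eqref{err}, \eqref{aff}, and Lemma~\ref{move}(b) give
\[
e_j\le\Gamma(x_j,g_i)-\Gamma(x_i,g_i)\le2\eta s=e.
\]
This contradicts $j\in I$ and proves (a).

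If $\|x_j-x_i\|_{x_i,s}\le\eta$ for some $i<j$ in $I$, the same three facts give $e_j\le\eta s<e$. So the points $x_k$, $k\in I$, are $(\eta,s)$-separated, and (b) follows from Proposition~\ref{pack}.
\end{proof}

Each step of the level method either reduces the gap by a fixed factor or makes a query of the kind just counted.

\begin{Lemma}\label{dich}
Put $\kappa:=2/(1-\lambda)$. At each step of the level method, at least one of the following holds:
\begin{enumerate}
\item $\Delta_{k+1}\le(1-1/\kappa)\Delta_k$;
\item $e_{k+1}>\Delta_k/\kappa$ and $f(x_{k+1})-f_*\le\kappa e_{k+1}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $f(x_{k+1})\le l_k+\frac{1+\lambda}{2}\Delta_k$, then (a) holds because $l_{k+1}\ge l_k$. Otherwise, \eqref{lev} gives $e_{k+1}>\frac{1-\lambda}{2}\Delta_k=\Delta_k/\kappa$. Since $f_*\ge l_k$, we also get
\[
f(x_{k+1})-f_*\le e_{k+1}+\lambda\Delta_k\le(1+\lambda\kappa)e_{k+1}\le\kappa e_{k+1}.\qedhere
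\]
\end{proof}

Below, a bound on $\mathbb{E}\,N(\ve)$ means that $N(\ve)$ is dominated by a Borel function of $v$ whose mean satisfies that bound. This function will not depend on the starting point or on the subgradients returned by the oracle.

\begin{Theorem}[linear convergence under a random perturbation]\label{main}
Assume that $v$ is uniformly distributed in $\sigma\B$, where $0<\sigma\le L$, and that the level method is applied to $f^v$. Then, with $\kappa=2/(1-\lambda)$,
\[
\mathbb{E}\,N(\ve)\le3\Big(\frac{4800\,\kappa n^2L}{\sigma}\Big)^n\log_2\frac{2\kappa LD}{\ve}\quad\mbox{for all }\ve\in(0,LD].
\]
\end{Theorem}
\begin{proof}
The number $N(\ve)-1$ counts the indices $k$ with $\Delta_k>\ve$. Apply Lemma~\ref{dich} to $f^v$. Since $\Delta_1\le2LD$, at most $1+\kappa\ln(2LD/\ve)$ of these indices satisfy (a).

The others satisfy $\Gamma(x_{k+1},v)\le\kappa e_{k+1}$ and $\ve/\kappa<e_{k+1}\le2LD$. This range of errors is covered by the intervals $(e,2e]$ with $e=2^{1-j}LD$ and $1\le j\le\lceil\log_2(2\kappa LD/\ve)\rceil$. Fix one such $e$. As $v\in L\B$, Proposition~\ref{count}(a) bounds the number of corresponding indices by the number of $z\in Z(\eta,s)$ with $v\in A_s(z)$. The set $Z(\eta,s)$ does not depend on $v$. By Theorem~\ref{cover}(b), the mean of the latter number is therefore at most
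\[
\sum_{z\in Z(\eta,s)}\frac{\vol A_s(z)}{\vol(\sigma\B)}\le P:=\Big(\frac{4800\,\kappa n^2L}{\sigma}\Big)^n.
\]
Hence $\mathbb{E}\,N(\ve)\le2+\kappa\ln(2LD/\ve)+P\lceil\log_2(2\kappa LD/\ve)\rceil$, which implies the claim.
\end{proof}

\begin{Corollary}
For almost every $v\in\R^n$, the level method applied to $f^v$ satisfies
\[
N(\ve)=O\big(\log(1/\ve)\,(\log\log(1/\ve))^2\big)\quad\mbox{as }\ve\searrow0.
\]
\end{Corollary}
\begin{proof}
Take $\sigma=L$ and $\ve_j:=2^{-2^j}LD$. By Theorem~\ref{main}, the series $\sum_{j\ge1}N(\ve_j)/(2^jj^2)$ has finite mean, so it converges for almost every $v\in L\B$. Since $N$ is monotone in $\ve$ and $L$ can be taken arbitrarily large, the claim follows.
\end{proof}

Under the relative interior condition, neither averaging nor the iterated logarithm is needed.

\begin{Theorem}[linear convergence under the relative interior condition]\label{det}
Assume {\rm(A1)} and one of the following:
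\begin{enumerate}
\item {\rm(A2)} holds and $0\in\ri\partial\varphi(\ox)$;
\item $\varphi$ is reliably ${\cal C}^2$-decomposable at $\ox$, and $\partial\varphi$ is strictly proto-differentiable at $\ox$ for $0$.
\end{enumerate}
Then the level method satisfies $N(\ve)=O(\log(1/\ve))$ as $\ve\searrow0$, uniformly in the starting point and the oracle.
\end{Theorem}
\begin{proof}
Property (b) of Theorem~\ref{char} holds. Group the indices as in the proof of Theorem~\ref{main}, with $v=0$. By Proposition~\ref{count}(b), each interval $(e,2e]$ with $4\kappa e\le s_0$ contributes at most $(264\kappa/\theta^2)^n$ indices. The finitely many remaining intervals do not depend on $\ve$, and each contributes at most $|Z(\eta,4\kappa e)|$ indices by Proposition~\ref{count}(a).
\end{proof}

By Example~\ref{exa}, Theorem~\ref{det} covers almost every linear perturbation of a semialgebraic problem. The use of a pigeonhole argument on pairs of queries is borrowed from Zhang and Sra \cite{zs}, who match queries lying in the same smooth piece. Here the pieces are replaced by cells that change with the scale, and Section~\ref{sec2} shows that few cells matter at each scale. The proofs only use that $x_{k+1}$ belongs to the set \eqref{lev}, and they remain valid for $\lambda=0$. They thus apply to non-Euclidean projections and to Kelley's method \cite{kel} as well.

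\section{Null Steps of the Proximal Bundle Method}\label{sec4}

We turn to the proximal bundle method with a fixed stepsize $t>0$, a descent parameter $\beta\in(0,1)$, and the models $f_k$ of Section~\ref{sec3}. Starting from a center $c_1=x_1\in Q$, it computes
\[
x_{k+1}:=\argmin_{x\in Q}\Big\{f_k(x)+\frac1{2t}\|x-c_k\|^2\Big\},\qquad p_k:=f(c_k)-f_k(x_{k+1}).
\]
Step $k$ is {\em serious} if $f(x_{k+1})\le f(c_k)-\beta p_k$, or equivalently $e_{k+1}\le(1-\beta)p_k$. In that case $c_{k+1}:=x_{k+1}$. Otherwise the step is {\em null} and $c_{k+1}:=c_k$. In this section, $N(\ve)$ is the first $k$ for which $\delta_k:=f(c_k)-f_*\le\ve$.

We need three standard inequalities. The optimality condition for $x_{k+1}$ gives
\begin{equation}\label{opt}
f(y)\ge f(x_{k+1})-e_{k+1}+\tfrac1t\la c_k-x_{k+1},y-x_{k+1}\ra\quad\mbox{for all }y\in Q.
\end{equation}
Taking $y=c_k$, we get
\begin{equation}\label{step}
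p_k\ge\|c_k-x_{k+1}\|^2/t.
\end{equation}
Let $\delta_k>0$, let $\ox$ be a minimizer, and put $r_k:=\|c_k-\ox\|$. Comparing $x_{k+1}$ with $c_k+\tau(\ox-c_k)$ in the subproblem gives
\begin{equation}\label{pred}
p_k\ge\max_{\tau\in[0,1]}\Big\{\tau\delta_k-\frac{\tau^2r_k^2}{2t}\Big\}\ge\frac{\delta_k}{2}\min\Big\{1,\frac{t\delta_k}{r_k^2}\Big\}.
\end{equation}

\begin{Theorem}[linear convergence with null steps counted]\label{pbm}
The proximal bundle method has the following properties.
\begin{enumerate}
\item If it is applied to $f^v$, with $v$ uniformly distributed in $\sigma\B$ and $0<\sigma\le L$, then $\mathbb{E}\,N(\ve)\le C\log(1/\ve)$ for all $\ve\in(0,1/2]$. The constant $C$ depends only on $n$, $L$, $D$, $\sigma$, $t$, and $\beta$.
\item If it is applied to $f$ under the assumptions of Theorem~{\rm\ref{det}}, then $N(\ve)=O(\log(1/\ve))$.
\end{enumerate}
\end{Theorem}
\begin{proof}
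To prove (a), translate so that $0\in Q$, and use Section~\ref{sec2} with $\psi:=f+\|\cdot\|^2/(2t)$ and $\Lambda:=L+D/t$. For $z\in Q$, put $F_z:=f^v+\|\cdot-z\|^2/(2t)$. Then $v+z/t\in\Lambda\B$ and
\begin{equation}\label{Fz}
\Gamma(x,v+z/t)=F_z(x)-\min_QF_z\quad\mbox{for all }x\in Q.
\end{equation}
Define the size of step $k$ by $m_k:=p_k$ if it is serious and by $m_k:=e_{k+1}$ if it is null. With $\kappa:=1/(1-\beta)$, we have $e_{k+1}\le m_k$ and $p_k\le\kappa m_k$ in both cases. Fix $e>0$ and put $s:=10\kappa e$ and $\eta:=\beta/(30\kappa)$, so that $\eta s=\beta e/3$. To each step with $e<m_k\le2e$, assign a point $z\in Z(\eta,s)$ with $\|x_{k+1}-z\|_{z,s}\le\eta$.

We claim that $v+z/t\in A_s(z)$. Write $x:=x_{k+1}$ and take $g\in\partial\psi(z)$. Strong convexity of $\psi$ and Lemma~\ref{move}(b) give
\begin{equation}\label{near}
\|x-z\|^2/(2t)\le\Gamma(x,g)-\Gamma(z,g)\le\eta s.
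\end{equation}
By \eqref{opt} for $f^v$, every $y\in Q$ satisfies
\[
F_z(y)-F_z(x)\ge-e_{k+1}+\tfrac1t\la c_k-z,y-x\ra+\tfrac1{2t}\|y-x\|^2\ge-e_{k+1}-\tfrac1{2t}\|c_k-z\|^2.
\]
Together with \eqref{step}, \eqref{Fz}, and \eqref{near}, this yields
\[
\Gamma(x,v+z/t)\le e_{k+1}+p_k+2\eta s\le2e+2\kappa e+e\le s/2.
\]
The claim now follows from Lemma~\ref{move}(a).

Next, suppose that two steps assigned to the same $z$ produce the queries $x_i$ and $x_j$, where $i<j$. They cannot both be null. Indeed, $g:=g_i+x_i/t$ belongs to $\partial\psi(x_i)\subset A_s(z)$, so \eqref{err} and Lemma~\ref{move}(b) give
\[
e_j\le\psi(x_j)-\psi(x_i)-\la g,x_j-x_i\ra=\Gamma(x_j,g)-\Gamma(x_i,g)\le2\eta s<e.
\]
They cannot both be serious either. In that case $f^v(x_i)-f^v(x_j)>\beta e$, because the values at the centers are nonincreasing. But the claim, \eqref{Fz}, \eqref{near}, and Lemma~\ref{move}(b) give
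\[
f^v(x_i)-f^v(x_j)\le F_z(x_i)-F_z(x_j)+\eta s\le3\eta s=\beta e.
\]

The number of steps with $e<m_k\le2e$ is thus at most twice the number of $z\in Z(\eta,s)$ with $v\in A_s(z)-z/t$. By Theorem~\ref{cover}(b), its mean is at most $2\big(600n^2\Lambda/(\eta\sigma)\big)^n$, independently of $e$. While $\delta_k>\ve$, we have
\[
\frac{\ve}{2\kappa}\min\Big\{1,\frac{t\ve}{D^2}\Big\}\le m_k\le2LD.
\]
The lower bound comes from \eqref{pred}. The upper bound comes from \eqref{err} and the fact that the model contains the cut at $c_k$. This range is covered by $O(\log(1/\ve))$ intervals $(e,2e]$, which proves (a).

For (b), return to $\psi=f$ and $\Lambda=L$. By (A1) and \eqref{pred}, $p_k\ge q\delta_k$ with $q:=\min\{1,tc\}/2$. A serious step gives $\delta_{k+1}\le(1-\beta q)\delta_k$, so $O(\log(1/\ve))$ serious steps have $\delta_k>\ve$. A null step with $\delta_k>\ve$ satisfies
\[
e_{k+1}>(1-\beta)q\ve\quad\mbox{and}\quad f(x_{k+1})-f_*=e_{k+1}-p_k+\delta_k\le\Big(1+\frac1{(1-\beta)q}\Big)e_{k+1}.
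\]
These steps are counted by Proposition~\ref{count} exactly as in the proof of Theorem~\ref{det}.
\end{proof}

Part (a) assumes no growth, smoothness, or algebraic structure. In the setting of part (b), it was known that the serious steps converge linearly \cite{asss} and that the total number of steps is $O(1/\ve)$ \cite{dg}. The new information is that the null steps are also only logarithmic in number.

\section{Lower Bounds for the Level Method}\label{sec5}

This last section shows that \eqref{law} fails in the worst case, both in its dependence on $\ve$ and in its dependence on $n$. We fix $\lambda\in(0,1)$ and use the notation of Section~\ref{sec3}. In the first example, the relative interior condition is the only hypothesis of Theorem~\ref{det}(a) that is missing. Write $x=(\omega,\xi,\zeta)\in\R^3$ and $a_+:=\max\{a,0\}$, and put
\begin{equation}\label{ex}
Q:=[0,\tfrac14]^3,\qquad d(x):=\zeta-\xi+|\xi|^{5/4},\qquad f(x):=\max\big\{\omega,\ \xi^2,\ \zeta-\xi,\ d(x)_+^{3/2}\big\}.
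\end{equation}
The four pieces of $f$ are convex, semialgebraic, and ${\cal C}^1$. The oracle returns the gradient of any piece that attains the maximum.

\begin{Theorem}[failure of linear convergence]\label{logsq}
The problem \eqref{ex} satisfies {\rm(A1)} and {\rm(A2)} at $\ox=0$. There is $c>0$ such that, for all small $\ve$, the level method started at $x_1=(\frac14,\frac14,\frac14)$ makes at least $c\log^2(1/\ve)$ calls before it finds a point with $f(x)-f_*\le\ve$.
\end{Theorem}
\begin{proof}
We have $f_*=0$, and $\|x\|^2\le\omega+3\xi^2+2(\zeta-\xi)_+\le6f(x)$ on $Q$. This is (A1). The critical cone is $K=\{(0,\xi,\zeta)\,|\,0\le\zeta\le\xi\}$. For a direction in $K$ and small $\tau$, the point
\[
z(\tau):=\big(0,\ \tau\xi,\ (\tau\zeta-(\tau\xi)^{5/4})_+\big)\in Q
\]
satisfies $d(z(\tau))\le0$ and $f(z(\tau))=\tau^2\xi^2$. This is (A2).

Write $x_k=(\omega_k,\xi_k,\zeta_k)$ and $d_k:=d(x_k)$. The first cut is the function $\omega$, so $l_k=0$ for all $k$ and the level is $\lambda u_k$. If $u_k>0$, then $f_k(x_k)>\lambda u_k$, and the projection satisfies $f_k(x_{k+1})=\lambda u_k$. By induction,
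\begin{equation}\label{slow}
u_{k+1}\ge\lambda u_k>0\quad\mbox{for all }k.
\end{equation}
The cuts of $\xi^2$ only impose upper bounds on $\xi$, each of them at least $\sqrt{\lambda u_k}$. Call the cuts of the last two pieces {\em oblique}. They are decreasing in $\xi$, since $\frac54\xi^{1/4}<1$ on $Q$. It follows that $\xi_{k+1}\ge\min\{\xi_k,\sqrt{\lambda u_k}\}$. Otherwise, a small increase of $\xi_{k+1}$ would keep $x_{k+1}$ in the set \eqref{lev} and bring it closer to $x_k$. As $\xi_1=u_1=1/4$, induction gives
\begin{equation}\label{xi}
\xi_k\ge\tfrac12\sqrt{\lambda u_k}\quad\mbox{for all }k.
\end{equation}

Put $b(\xi,\xi'):=\xi'^{5/4}-\xi^{5/4}-\frac54\xi^{1/4}(\xi'-\xi)\ge0$, so that
\begin{equation}\label{lin}
d_k=d_i+\la\nabla d(x_i),x_k-x_i\ra+b(\xi_i,\xi_k).
\end{equation}
We claim that, for every $k$, we have $d_k>0$ and
\begin{equation}\label{par}
\mbox{either}\quad d_k\ge\xi_k^{5/4}\quad\mbox{or}\quad d_k\ge d_i/3+b(\xi_i,\xi_k)\ \mbox{ for some }i<k.
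\end{equation}
The first alternative holds for $k=1$. Let $k\ge2$ and assume the claim for smaller indices. There are three cases.
\begin{itemize}[noitemsep,topsep=2pt]
\item The cut $\zeta-\xi$ equals $\lambda u_{k-1}$ at $x_k$. Then the first alternative holds.
\item A cut of $d_+^{3/2}$, taken at some $x_i$ with $i<k$, equals $\lambda u_{k-1}>0$ at $x_k$. Then $\la\nabla d(x_i),x_k-x_i\ra>-2d_i/3$, and \eqref{lin} gives the second alternative.
\item No oblique cut of $f_{k-1}$ reaches the level at $x_k$. Then these cuts can be removed without changing the projection, so $\zeta_k=\zeta_{k-1}$ and $\xi_k\le\xi_{k-1}$. The inner product in \eqref{lin} is nonnegative for $i=k-1$, which gives the second alternative.
\end{itemize}
Both alternatives imply $d_k>0$, so the claim is proved.

Put $\rho_k:=d_k/\xi_k^{5/4}$. The function $b$ is homogeneous of degree $5/4$, and the derivative of $b(\cdot,1)$ at $\xi$ is $\frac5{16}\xi^{-3/4}(\xi-1)$. Hence $b(\xi,1)\ge\frac1{16}\min\{|\xi-1|,1\}^2$. If $\rho_k\le2^{-10}$, then \eqref{par} therefore provides $i<k$ with
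\[
|\xi_i/\xi_k-1|\le4\sqrt{\rho_k}\le1/8\quad\mbox{and}\quad\rho_i\le3(8/7)^{5/4}\rho_k\le4\rho_k.
\]
If $4^J\rho_k\le2^{-10}$ for a positive integer $J$, we can repeat this $J$ times. The successive relative changes in $\xi$ are at most $2^{j-J}/8$ for $j=0,\ldots,J-1$, and their sum is below $1/8$. We thus obtain $J$ distinct indices $i<k$ with $\xi_i\in[\xi_k/2,2\xi_k]$.

Finally, put $\gamma:=\lambda/16$. For $q=1,2,\ldots$, let $k(q)$ be the first $k$ with $f(x_k)\le\gamma^{2q}$; it exists because the level method converges \cite{lnn}. For $k=k(q)$, \eqref{slow} gives $u_k>\lambda\gamma^{2q}$. By \eqref{xi} and the definition of $f$,
\[
\lambda\gamma^q/2\le\xi_k\le\gamma^q,\qquad d_k\le\gamma^{4q/3},\qquad\mbox{and hence}\quad\rho_k\le(2/\lambda)^{5/4}\gamma^{q/12}.
\]
So at least $c_1q-c_2$ indices $i<k(q)$ satisfy $\xi_i\in[\lambda\gamma^q/4,2\gamma^q]$, where $c_1,c_2>0$ depend only on $\lambda$. These intervals are pairwise disjoint, and $k(q)$ is nondecreasing in $q$. Therefore $k(q)\ge c_1q^2/2-c_2q$, which proves the theorem.
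\end{proof}

For the dependence on $n$, we arrange a long stretch of steps in which both $l_k$ and $u_k$ stay constant. By a {\em run of length $J$} we mean points $y_1,\ldots,y_{J+1}$ and affine functions $\ell_1,\ldots,\ell_J$ such that, for each $j\le J$:
\begin{itemize}[noitemsep,topsep=2pt,leftmargin=3em]
\item[(R1)] $y_{j+1}$ is the projection of $y_j$ onto $\{y\,|\,\ell_1(y)\le0,\ldots,\ell_j(y)\le0\}$;
\item[(R2)] $\ell_j(y_j)\ge1$, and $\ell_j(y_j)>\ell_i(y_j)$ for all $i\ne j$.
\end{itemize}
In the spirit of Klee and Minty \cite{km}, we double the length of a run by adding one dimension. Put $\mu_m:=2^{1-m}$, $D_1:=1$, and $D_{m+1}:=11D_m/\mu_m$, so that $\log D_m=O(m^2)$.

\begin{Lemma}\label{run}
For each $m\ge1$, there is a run of length $2^m-1$ in $\R^m$ and a unit vector $r$ such that
\begin{equation}\label{bounds}
\|y_i-y_j\|\le D_m,\qquad\|\nabla\ell_j\|\le3^{m-1},\qquad\la\nabla\ell_j,r\ra\le-\mu_m\|\nabla\ell_j\|\quad\mbox{for all }i,j.
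\end{equation}
For $m\ge2$, there is also a run of length $2^{m-1}$ in $\R^m$ that satisfies \eqref{bounds} and $\ell_1(y_1)=1$.
\end{Lemma}
\begin{proof}
For $m=1$, take $y_1=0$, $y_2=1$, $\ell_1(y)=1-y$, and $r=1$. Suppose that a run of length $J=2^m-1$ satisfying \eqref{bounds} is given in $\R^m$. Regard $\R^m$ as the orthogonal complement of a unit vector $e\in\R^{m+1}$, and let $P$ be the orthogonal projection onto it. Put
\[
\nu:=(r+e)/\sqrt2,\qquad T:=9D_m/\mu_m,\qquad b:=y_{J+1}+T\nu.
\]
Let $R:\R^m\to\R^{m+1}$ be the linear isometry that sends $r$ to $(r-e)/\sqrt2$ and fixes the vectors orthogonal to $r$. Its range is $\nu^\perp$. Define
\begin{align*}
y_j'&:=b+R(y_j-y_1),\qquad\qquad\ell_*(y):=\la\nu,b-y\ra/T,\\
\ell_j'(y)&:=\ell_j\big(y_1+R^*(y-b)\big)+\tfrac14\mu_m\|\nabla\ell_j\|\,\la\nu,y-b\ra.
\end{align*}
We show that the points $y_1,\ldots,y_{J+1},y_1',\ldots,y_{J+1}'$ and the functions
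\[
3\ell_1\circ P,\ \ldots,\ 3\ell_J\circ P,\ \ \ell_*,\ \ \ell_1',\ \ldots,\ \ell_J'
\]
form a run.

Since $\ell_i(y_{J+1})\le0$ and $R^*\nu=0$, \eqref{bounds} gives, for all $i\le J$ and $j\le J+1$,
\begin{equation}\label{cross}
\begin{aligned}
\ell_i(Py_j')&\le\|\nabla\ell_i\|\big(D_m-\mu_mT/\sqrt2\big)\le0,\\
\ell_i'(y_j)&\le\|\nabla\ell_i\|\big(2D_m-\tfrac14\mu_m(T-D_m)\big)\le0.
\end{aligned}
\end{equation}
Moreover,
\[
\ell_*(y_j)\le1+D_m/T<3,\qquad\ell_*(y_{J+1})=1,\qquad\ell_*(y_j')=0,\qquad\ell_i'(y_j')=\ell_i(y_j).
\]
These relations and the properties of the given run imply (R2).

In the first $J$ steps, the feasible sets are cylinders over those of the given run, so (R1) holds. The projection of $y_{J+1}$ onto $\{\ell_*\le0\}$ is $b=y_1'$, and this point satisfies the earlier constraints by \eqref{cross}. In the step from $y_j'$, the constraint $\ell_*\le0$ means that $\la\nu,y-b\ra\ge0$. The feasible set is therefore contained in the cylinder
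\[
\big\{y\,\big|\,\ell_i\big(y_1+R^*(y-b)\big)\le0\ \mbox{ for }i\le j\big\}.
\]
The projection of $y_j'$ onto this cylinder is $y_{j+1}'$, which is feasible by the relations above. This proves (R1).

It remains to check \eqref{bounds} for $m+1$, with the same $r$. The new points have diameter at most $2D_m+T\le D_{m+1}$. We have $\nabla\ell_j'=R\nabla\ell_j+\frac14\mu_m\|\nabla\ell_j\|\nu$ and $r=(Rr+\nu)/\sqrt2$. Hence
\[
\|\nabla\ell_j'\|\le\frac{\sqrt{17}}4\|\nabla\ell_j\|\quad\mbox{and}\quad\la\nabla\ell_j',r\ra\le-\frac{3\mu_m}{4\sqrt2}\|\nabla\ell_j\|\le-\frac{\mu_m}2\|\nabla\ell_j'\|.
\]
The conditions on $3\ell_j\circ P$ are inherited. Those on $\ell_*$ follow from $\nabla\ell_*=-\nu/T$ and $\la\nu,r\ra=1/\sqrt2$. This completes the induction.

The verification of the last $J+1$ steps remains valid if the first $J$ points and functions are deleted. What is left is a run of length $2^m$ in $\R^{m+1}$ whose first value is $\ell_*(y_{J+1})=1$. This proves the last assertion.
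\end{proof}

\begin{Theorem}[failure of polynomial complexity]\label{expo}
For each $n\ge3$, there are a cube $Q\subset\R^n$, a convex polyhedral function $f$ with a unique minimizer on $Q$, and a starting point such that the level method satisfies
\[
f(x_k)-f_*>\lambda\quad\mbox{for all }k\le2^{n-2}+1,
\]
while $LD\le2^{Cn^2}$ with $C$ depending only on $\lambda$. Consequently, no polynomial in $n$ and $\log(LD/\ve)$ bounds $N(\ve)$.
\end{Theorem}
\begin{proof}
Put $m:=n-1$ and take the second run in Lemma~\ref{run}. Its length is $J=2^{n-2}$, and after a translation $y_1=0$. Since $\ell_j(y_j)\ge1$ and $\ell_j(y_{J+1})\le0$, we have $\|\nabla\ell_j\|\ge1/D_m$. By \eqref{bounds}, the point
\[
y^*:=y_{J+1}+\frac{\lambda D_m}{(1-\lambda)\mu_m}\,r
\]
satisfies $\ell_j(y^*)\le-\lambda/(1-\lambda)$ for all $j$. Put $S:=D_m+\|y^*\|$ and $u:=(1+\lambda)/2$. For $(\omega,y)\in\R\times\R^m$, define
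\[
h(y):=\lambda u+(1-\lambda)u\max_j\ell_j(y),\qquad f(\omega,y):=\max\Big\{\omega,\ h(y),\ \frac{\lambda}{2S}\|y-y^*\|_\infty\Big\},
\]
and let $Q:=[0,2S]\times[-S,S]^m$. Since $h(y^*)\le0$, the unique minimizer is $(0,y^*)$ and $f_*=0$. We may take $L=3^m$ and $D=2S\sqrt n$, so $\log(LD)=O(n^2)$.

The third term in $f$ is at most $\lambda$ on $Q$. By (R2), $h(y_1)=u\in(\lambda,1)$ and $h(y_j)\ge u$ for $j\le J$. Start at $x_1=(1,y_1)$. The first cut is $\omega$, so $l_k=0$ for all $k$, and $x_2=(\lambda,y_1)$.

Suppose that $x_{j+1}=(\omega,y_j)$ with $\omega\le\lambda$ and $j\le J$. By (R2), the only affine piece of $f$ active at this point is $\lambda u+(1-\lambda)u\,\ell_j$, so it is the next cut. Inductively, $u_{j+1}=u$, and the set \eqref{lev} is
\[
\big\{(\omega,y)\in Q\,\big|\,\omega\le\lambda u,\ \ell_1(y)\le0,\ldots,\ell_j(y)\le0\big\}.
\]
By (R1), $x_{j+2}=(\lambda u,y_{j+1})$. Thus $f(x_k)\ge u>\lambda$ for all $k\le J+1$. Taking $\ve=\lambda$ gives the last assertion.
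\end{proof}

Exponential behavior of Kelley's method is classical, and the level method is the standard remedy for it; see \cite[Section~3.3]{nes}. Theorem~\ref{expo} shows that such behavior returns at high accuracy. A polyhedral problem with a unique minimizer has $0$ in the interior of $\partial\varphi(\ox)$, so these examples satisfy the assumptions of Theorem~\ref{det}. The relative interior condition therefore restores the logarithm in \eqref{law}, but not the factor $n$. We do not know whether the constant in Theorem~\ref{main} can be made polynomial in $n$ and $L/\sigma$.

\end{document}
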